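\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Kvb}{\overline{K_v}}
\newcommand{\Gd}{\Gamma_{\mathrm{div}}}
\newcommand{\GS}{\Gamma_{\mathrm{div},S}}
\newcommand{\hh}{\hat{h}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rqu}[thm]{Remark}

\begin{document}

\title[Small points without equidistribution]{Locating small points on an elliptic curve without equidistribution}
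\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$, with split multiplicative reduction at a place $v$, and let $\Gamma\subset E(K)$ be a subgroup.
Adjoin to the maximal extension of $K$ unramified above $v$ the division points of $\Gamma$ at finitely many large primes.
Plessis proved that every point of sufficiently small height over the resulting field belongs to the division group of $\Gamma$.
We give a short proof of this theorem.
It uses no equidistribution theorem, needs Kummer theory only modulo a prime, and gives an effective bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $K$ be a number field, $E$ an elliptic curve over $K$, and $\hh$ the N\'eron--Tate height on $E(\Kb)$.
For a subgroup $\Gamma\subset E(\Kb)$ and an integer $N\geq 1$, put
\[
\Gamma_N=\{R\in E(\Kb) \;\vert\; [N]R\in\Gamma\}.
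\]
The union of all the $\Gamma_N$ is the division group $\Gd$.
If $S$ is a set of primes, $\GS$ is the union of those $\Gamma_N$ for which the prime factors of $N$ belong to $S$.
As in \cite{Plessis}, we say that \emph{small points of $E(L)$ lie in $\Gd$} when $\hh$ has a positive lower bound on $E(L)\setminus\Gd$.
The motivating problem is a special case of \cite[Conjecture 3.4]{Remond}.

\begin{conj}[R\'emond] \label{conj}
If $E$ has no complex multiplication and $\Gamma\subset E(\Kb)$ has finite rank, then small points of $E(K(\Gamma))$ lie in $\Gd$.
\end{conj}

Northcott's theorem settles the finitely generated case, and Habegger \cite{Habegger} proved the case $K=\Q$, $\Gamma=E_\tors$.
In the multiplicative group, division points at one prime were treated by Amoroso \cite{Amoroso}, and at finitely many primes by Conti, Del Corso, Plessis and Terracini \cite{CDPT}, in both cases under some conditions on the primes.
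For elliptic curves, Plessis \cite{Plessis} obtained the theorem below, and we know of no proof other than his.
Here $K^{ur,v}$ is the largest subfield of $\Kb$ unramified at every place above $v$.

\begin{thm}[Plessis] \label{thm main}
Suppose that $E$ has split multiplicative reduction at a finite place $v$ of $K$, and let $\Gamma\subset E(K)$ be a subgroup.
There is an integer $c_0$ such that, for every finite set $S$ of primes greater than $c_0$, small points of $E(K^{ur,v}(\GS))$ lie in $\Gd$.
\end{thm}

Our aim is to give a simpler proof.
The admissible primes are specified in Theorem \ref{thm precise}.

\begin{rqu}
$a)$ Theorem \ref{thm precise} contains the precise form \cite[Theorem 4.2]{Plessis} of Plessis's result.
It drops his assumptions that $\Gamma$ is torsion-free and that $K$ contains the $p$-th roots of unity, where $p$ is the prime below $v$, and it excludes no further primes.

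$b)$ Our lower bound is effective, whereas that of \cite{Plessis} is not.

$c)$ The word ``finite'' is missing from the statement in the introduction of \cite{Plessis}.
However, $S$ is assumed finite in the precise form of that statement, and the proof there uses this.
We too prove the theorem for finite $S$ only.
Our constant depends on $S$, and we make no claim about infinite sets of primes.
\end{rqu}

\subsection{Sketch of the proof of Theorem \ref{thm main}}
Put $F_N=K^{ur,v}(\Gamma_N)$.
Let $P\in E(F_{lN})$ be a small point, where $l\in S$ and $l(p-1)$ divides $N$, and let $H=\Gal(F_{lN}/F_N)$.

\textbf{Step 1} (Lemma \ref{lmm gap}): The group $H$ is centralised by $\Gal(\Kb/K(\Gamma_l))$, and the number field $K(\Gamma_l)$ does not depend on $N$.
So if $\sigma\in H$ is an inertia element above $v$, then $\sigma P-P$ has non-singular reduction at \emph{all} places above one place of this number field.
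A classical estimate for local heights then forces it to be torsion.

\textbf{Step 2} (Proposition \ref{prop descent}): The group $H$ is a space of matrices over $\F_l$, spanned by its inertia elements.
Step 1 translates into the vanishing of one cubic form.
Factoring a linear form out of this identity produces $R\in\Gd$ such that $P-R\in E(F_N)$.

\textbf{Step 3} (Section \ref{sec proof}): Step 2 only requires the differences between conjugates of $P$ to be small, and this survives translation by $\Gd$.
We can therefore iterate it down to a fixed level, where Dirichlet's approximation theorem concludes.

\smallskip
The overall plan (inertia differences are torsion, descend, conclude at bounded level) is Plessis's.
Descents of this kind go back to Amoroso and Dvornicich \cite{AD}; centralisers of inertia elements are used in \cite{Habegger, Plessis}, and their normal closures in \cite{CDPT}.
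Lemma \ref{lmm gap} is the averaging method of Hindry and Silverman \cite{HS}, as applied by Baker \cite[Section 5]{Baker} to abelian extensions.
The simplification comes from two sources.
The centrality in Step 1 lets that one lemma replace both Chambert-Loir's equidistribution theorem \cite{CL} and Baker's theorem.
The cubic form in Step 2 treats a whole layer at once, and replaces the generator-by-generator descent of \cite[Sections 3 and 4]{Plessis} with its case analysis.

\section{Preliminaries}
From now on $E$, $K$, $v$ and $\Gamma$ are as in Theorem \ref{thm main}, and $p$ is the prime below $v$.
By the Mordell--Weil theorem, $\Gamma$ is finitely generated and has finite index in $\Gd\cap E(K)$.
Put $G=\Gal(\Kb/K)$ and $F_N=K^{ur,v}(\Gamma_N)$.
The field $F_N$ is Galois over $K$ and contains all roots of unity of order prime to $p$.

\subsection{Tate curves}
Fix an embedding $\Kb\subset\Kvb$, and normalise the valuation $v$ of $\Kvb$ by $v(K_v^*)=\Z$.
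Let $K_v^{ur}$ be the maximal unramified extension of $K_v$.
We regard the inertia group $I=\Gal(\Kvb/K_v^{ur})$ as a subgroup of $G$.

Tate's uniformisation \cite[Chapter V]{Silverman} is a $\Gal(\Kvb/K_v)$-equivariant homomorphism $\phi:\Kvb^*\to E(\Kvb)$ with kernel $q^\Z$, where $q\in K_v^*$ and $v(q)>0$.
It satisfies $\phi(L^*)=E(L)$ for all algebraic extensions $L/K_v$.
The formula $\nu(\phi(u))=v(u)+\Z$ defines an $I$-invariant homomorphism $\nu:E(\Kvb)\to\Q/\Z$ that vanishes on $E(K)$.
For a prime $l$, define $x_0:\Gamma_l/\Gamma\to\F_l$ by $\nu(R)=x_0(R)/l$, and put $T_0=\phi(\zeta_l)$, where $\zeta_l$ is a primitive $l$-th root of unity.
The point $T_0$ has order $l$.

Let $\pi$ be a uniformiser of $K_v$.
If $p\nmid N$, then $M_N=K_v^{ur}(\pi^{1/N})$ is cyclic of degree $N$ over $K_v^{ur}$.

\begin{lmm} \label{lmm local}
Let $N$ be prime to $p$ and let $l\neq p$ be a prime.
Choose $\sigma\in I$ with $\sigma\pi^{1/lN}=\zeta_l\pi^{1/lN}$, so that $\sigma$ generates $\Gal(M_{lN}/M_N)$.
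\begin{enumerate}[(i)]
\item We have $F_N\subset M_N$. In particular, $N\nu$ vanishes on $E(F_N)$.
\item If $R\in\Gamma_{lN}$, then $\sigma R-R=[x_0([N]R)]T_0$.
\item Suppose that $p-1$ divides $N$. If $P\in E(M_{lN})$ and $\sigma P-P$ is torsion, then $\sigma P-P\in\Z T_0$.
\end{enumerate}
\end{lmm}

\begin{proof}
If $\phi(u)\in\Gamma_N$, then $u^N\in K_v^*$.
Thus $u=\varepsilon(\pi^{1/N})^a$, where $a=Nv(u)\in\Z$ and $\varepsilon^N$ is a unit of $K_v$, so that $\varepsilon\in K_v^{ur}$.
This gives (i).
The same expression at level $lN$ gives $\sigma u/u=\zeta_l^{lNv(u)}$, which is (ii).

For (iii), a variant of \cite[Lemma 3.1]{Plessis}, write $P=\phi(u)$ with $u\in M_{lN}$.
Then $\zeta=\sigma u/u$ has valuation $0$ and has a power in $q^\Z$, so it is a root of unity.
Its degree over $K_v^{ur}$ divides $lN$, and also divides $(p-1)p^e$ for some $e$.
This degree therefore divides $p-1$, hence $N$, and so $\zeta\in M_N$.
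Thus $\sigma\zeta=\zeta$ and $u=\sigma^l u=\zeta^l u$, that is, $\zeta^l=1$.
\end{proof}

\subsection{Local heights}
Let $L/K$ be finite.
For a place $w$ of $L$, let $\vert\cdot\vert_w$ extend the usual absolute value of $\Q$ below $w$, and put $d_w=[L_w:\Q_w]/[L:\Q]$.
On non-zero points of $E(L)$ we have $\hh=\sum_w d_w\lambda_w$, where $\lambda_w$ is N\'eron's local height \cite[Chapter VI]{Silverman}.
We use two standard facts, for which see \cite[Sections 2 and 3]{BP}.
\begin{enumerate}[(H1)]
\item (Elkies, Hindry--Silverman) If $Q_1,\dots,Q_n\in E(L)$ are distinct, then
\[
\sum_{a\neq b}\lambda_w(Q_a-Q_b)\geq-\frac{n}{12}\log^+\vert j_E\vert_w-\epsilon_w\Big(\frac{n\log n}{2}+\frac{16n}{5}\Big),
\]
where $\epsilon_w=1$ if $w$ is archimedean and $\epsilon_w=0$ otherwise.
\item (Tate) If $w\mid v$ and $Q\neq O$ is the image of a unit under the Tate uniformisation at $w$, then $\lambda_w(Q)\geq\frac{1}{12}\log\vert j_E\vert_v>0$.
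\end{enumerate}

\begin{lmm} \label{lmm gap}
For each finite extension $K'/K$ there is an effective constant $c(K')>0$ with the following property.
If $Q\in E(\Kb)$ satisfies $\hh(Q)<c(K')$ and $\nu(gQ)=0$ for all $g\in\Gal(\Kb/K')$, then $Q$ is torsion.
\end{lmm}

\begin{proof}
Let $Q$ be a non-torsion point satisfying the condition on $\nu$.
Put $L=K'(Q)$ and $Q_a=[a\,v(q)]Q$ for $1\leq a\leq n$.
Let $v'$ be the place of $K'$ induced by $\Kb\subset\Kvb$.
Each place $w$ of $L$ above $v'$ is induced by some $g\in\Gal(\Kb/K')$.
Since $gQ=\phi(u)$ with $v(u)\in\Z$, the point $[v(q)]gQ$ is the image of the unit $u^{v(q)}q^{-v(u)}$.
So (H2) applies at $w$ to all the differences $Q_a-Q_b$.
These places have total weight $d_{v'}\geq 1/[K':\Q]$.
Using (H1) at the other places, we get
\[
n^4v(q)^2\hh(Q)\geq\sum_{a\neq b}\hh(Q_a-Q_b)\geq\frac{n(n-1)\log\vert j_E\vert_v}{12[K':\Q]}-\frac{n\,h(j_E)}{12}-\frac{n\log n}{2}-\frac{16n}{5},
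\]
where $h$ is the Weil height.
It remains to fix $n$ so large that the right-hand side is positive.
\end{proof}

\subsection{Kummer theory} \label{sec kummer}
Let $\mathcal{T}$ be the set of primes $l$ such that $G\to\Aut\, E[l]$ is surjective and
\[
l\nmid 2p\,v(q)\,[\Gd\cap E(K):\Gamma].
\]
As $j_E$ is not integral, $E$ has no complex multiplication.
By Serre's theorem \cite{Serre}, the surjectivity then holds for all large $l$, so $\mathcal{T}$ omits only finitely many primes.

Fix $l\in\mathcal{T}$ until the end of Section \ref{sec descent}.
Put $V=E[l]$ and $W=\Gamma_l/\Gamma$, which are finite $\F_l[G]$-modules.
Since $G$ fixes no non-zero point of $V$, we have $V\cap\Gamma=\{O\}$, and we view $V$ as a plane in $W$.
The group $G$ acts trivially on $W/V$.
The next lemma is a form of Bashmakov's theorem (see \cite[Chapter V]{Lang}); we recall the classical argument.

\begin{lmm} \label{lmm kummer}
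The group $G$ acts transitively on the linear forms $x:W\to\F_l$ with $x\vert_V\neq 0$.
\end{lmm}

\begin{proof}
The map $g\mapsto g-1$ is a homomorphism from $\Gal(\Kb/K(V))$ to $\Hom(W/V,V)$.
Conjugating by $G$ shows that its image $J$ is stable under composition with $\Aut\, V$, hence with $\mathrm{End}\, V$, which is spanned by $\Aut\, V$.
Therefore $J=\Hom(W/U,V)$, where $U\supset V$ is the common kernel of the elements of $J$.

Let $R\in\Gamma_l$ represent an element of $U$, so that $R\in E(K(V))$.
Let $\tau$ be the central element of $\Gal(K(V)/K)$ acting on $V$ by $-1$.
For all $g$ in this group we have $(g-1)(1+\tau)R=(1+\tau)(gR-R)=O$.
Hence $R+\tau R$ lies in $\Gamma_l\cap E(K)$, which equals $\Gamma$ because $l\in\mathcal{T}$.
As $\tau R-R\in V$, we get $[2]R\in\Gamma+V$.
Since $l$ is odd, this proves $U=V$.

Now let $x,x'$ be two forms that are non-zero on $V$.
After moving $x$ by $G$, we may assume that they agree on $V$.
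Take $T\in V$ with $x(T)=1$, and $g$ with $g-1=(x'-x)(\cdot)\,T\in J$.
Then $x\circ g=x'$.
\end{proof}

\section{A descent argument} \label{sec descent}
Let $\mathfrak{s}$ be the space of linear maps $X:W\to V$ whose restriction to $V$ has trace zero.
Choose a basis $e_1,\dots,e_s$ of $W$ with $e_1,e_2\in V$.
For a linear form $x$ on $W$, with coordinates $x_i=x(e_i)$, put
\[
X_x=x(\cdot)\,(x_2e_1-x_1e_2)\in\mathfrak{s}.
\]
If $x\vert_V\neq 0$, the image of $X_x$ is the line $V\cap\ker x$. Otherwise $X_x=0$.

\begin{lmm} \label{lmm cubic}
\begin{enumerate}[(i)]
\item The maps $X_x$ span $\mathfrak{s}$.
\item Let $f:\mathfrak{s}\to V$ be linear, with $x(f(X_x))=0$ for all $x$.
Then there is $y\in W$ such that $f(X)=X(y)$ for all $X\in\mathfrak{s}$.
\end{enumerate}
\end{lmm}

\begin{proof}
A quadratic or cubic form vanishing on $\F_l^s$ is the zero polynomial.
Indeed, it contains no pure power, as one sees on the basis vectors, so it has degree at most $2<l$ in each variable.

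(i) The rows of the matrix of $X_x$ are $(x_2x_i)_i$ and $(-x_1x_i)_i$.
The only monomial that occurs twice is $x_1x_2$, in the two diagonal positions.
So, up to scaling, the vanishing of the trace is the only linear relation satisfied by all the $X_x$.

(ii) Write $f(X_x)=f_1(x)e_1+f_2(x)e_2$, with $f_1,f_2$ quadratic forms.
The hypothesis says that the cubic form $x_1f_1+x_2f_2$ vanishes.
Hence $f_1=x_2\ell$ and $f_2=-x_1\ell$ for some linear form $\ell$, and $\ell(x)=x(y)$ for some $y\in W$.
This means that $f(X_x)=X_x(y)$ for all $x$, and we conclude by (i).
\end{proof}

\begin{prop} \label{prop descent}
Let $N$ be a multiple of $l(p-1)$ that is prime to $p$.
Let $P\in E(F_{lN})$ satisfy $\hh(gP-g'P)<c(K(\Gamma_l))$ for all $g,g'\in G$.
Then $P-R\in E(F_N)$ for some $R\in\Gamma_{lN}$.
\end{prop}

\begin{proof}
Put $H=\Gal(F_{lN}/F_N)$.
The map $R\mapsto\overline{R}=[N]R+\Gamma$ identifies $\Gamma_{lN}/\Gamma_N$ with $W$.
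For $\eta\in H$, the map $R\mapsto\eta R-R$ sends $\Gamma_{lN}$ to $V$ and kills $\Gamma_N$.
So there is $\theta(\eta)\in\Hom(W,V)$ with
\[
\eta R-R=\theta(\eta)(\overline{R})\qquad(R\in\Gamma_{lN}).
\]
Since $H$ fixes $V\subset\Gamma_N$, the map $\theta$ is a homomorphism.
It is injective and satisfies $\theta(g\eta g^{-1})=g\,\theta(\eta)\,g^{-1}$ for $g\in G$.
In particular, $\Gal(\Kb/K(\Gamma_l))$ centralises $H$.
As $l\mid N$, the determinant of $\eta$ on $E[lN]$ is $1+N\,\mathrm{tr}(\theta(\eta)\vert_V)$ modulo $lN$.
By the Weil pairing it is also $1$, because $F_N$ contains the $lN$-th roots of unity.
Thus $\theta(H)\subset\mathfrak{s}$.

Take $\sigma$ as in Lemma \ref{lmm local}.
By parts (i) and (ii) of that lemma, it restricts to an element of $H$, and $\theta(\sigma)=x_0(\cdot)\,T_0$.
Here $x_0(T_0)=0$, and $x_0\vert_V\neq 0$ since $x_0(\phi(q^{1/l}))=v(q)\neq 0$ in $\F_l$.
So, for $g\in G$ and $x=x_0\circ g^{-1}$, the point $gT_0$ generates $V\cap\ker x$, and $\theta(g\sigma g^{-1})$ is a non-zero multiple of $X_x$.
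By Lemma \ref{lmm kummer}, every $x$ with $X_x\neq 0$ arises in this way.
Lemma \ref{lmm cubic}(i) now shows that $\theta(H)=\mathfrak{s}$ and that the conjugates of $\sigma$ generate $H$.

Let $g\in G$, and put $P'=g^{-1}P$ and $Q=\sigma P'-P'$.
Every $\tau\in\Gal(\Kb/K(\Gamma_l))$ commutes with $\sigma$ on $F_{lN}$, so
\[
\nu(\tau Q)=\nu(\sigma\tau P')-\nu(\tau P')=0.
\]
Then $Q$ is torsion by Lemma \ref{lmm gap}, and $Q\in\Z T_0$ by Lemma \ref{lmm local}(iii).
Applying $g$, we obtain
\begin{equation} \label{eq line}
g\sigma g^{-1}P-P\in V\cap\ker x,\qquad\text{where } x=x_0\circ g^{-1}.
\end{equation}
As $H$ fixes $V$ and is generated by the $g\sigma g^{-1}$, it follows that $\eta\mapsto\eta P-P$ is a homomorphism from $H$ to $V$.
Through $\theta$ it becomes a linear map $f:\mathfrak{s}\to V$, and \eqref{eq line} says that $x(f(X_x))=0$ for all $x$.
Lemma \ref{lmm cubic}(ii) gives $R\in\Gamma_{lN}$ with $\eta P-P=\theta(\eta)(\overline{R})=\eta R-R$ for all $\eta\in H$.
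So $H$ fixes $P-R$.
\end{proof}

\section{Proof of Theorem \ref{thm main}} \label{sec proof}
Theorem \ref{thm main} follows from the statement below, on taking for $c_0$ the largest prime outside the set $\mathcal{T}$ of Subsection \ref{sec kummer}.

\begin{thm} \label{thm precise}
Let $S\subset\mathcal{T}$ be finite.
There is $c>0$, effectively computable from $E$, $K$, $v$, $S$ and generators $R_1,\dots,R_r$ of $\Gamma$, such that every $P\in E(K^{ur,v}(\GS))$ with $\hh(P)<c$ belongs to $\Gd$.
\end{thm}

\begin{proof}
Recall that $\Vert\cdot\Vert=\hh^{1/2}$ is a $G$-invariant norm on $E(\Kb)\otimes\Q$.
Put $k=(p-1)\prod_{l\in S}l$, which is prime to $p$, and $\delta=c(K)^{1/2}/k$.
If $Q\in E(F_k)$, then $\nu$ vanishes on all conjugates of $[k]Q$ by Lemma \ref{lmm local}(i).
So Lemma \ref{lmm gap} gives
\begin{equation} \label{eq base}
Q\in E(F_k)\ \text{ and }\ \Vert Q\Vert<\delta\quad\Longrightarrow\quad Q\in E_\tors.
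\end{equation}
Fix an integer $B\geq 1$ with $\sum_i\Vert R_i\Vert\leq B\delta/2$.
Let $c$ be the smallest of the numbers $\delta^2/(4B^{2r})$ and $c(K(\Gamma_l))/4$, for $l\in S$.
Let $P\in E(K^{ur,v}(\GS))$ satisfy $\hh(P)<c$.

Choose $P_0\in(P+\Gd)\cap E(F_{km})$, where $m$ has all its prime factors in $S$ and is as small as possible; this makes sense because $P$ itself lies in some such $E(F_{km})$.
Since $\Gamma\subset E(K)$, two conjugates of a point of $\Gd$ differ by a torsion point.
Hence
\[
\hh(gP_0-g'P_0)=\hh(gP-g'P)\leq 4\hh(P)<4c\qquad(g,g'\in G).
\]
If some $l\in S$ divided $m$, Proposition \ref{prop descent} with $N=km/l$ would contradict the minimality of $m$.
So $m=1$ and $P_0\in E(F_k)$.

The last step is the case we need of a lemma of R\'emond \cite[Lemme 3.5]{Remond}; see also \cite[Corollary 2.3]{Pottmeyer}.
In $E(\Kb)\otimes\Q$, write $P=P_0+\sum_i t_iR_i$ with $t_i\in\Q$.
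Dirichlet's theorem provides integers $b,a_1,\dots,a_r$ with $1\leq b\leq B^r$ and $\vert bt_i-a_i\vert\leq 1/B$ for all $i$.
The point $Q=[b]P_0+\sum_i[a_i]R_i$ lies in $E(F_k)$, and
\[
\Vert Q\Vert=\Big\Vert bP+\sum_i(a_i-bt_i)R_i\Big\Vert\leq B^r\Vert P\Vert+\frac{\delta}{2}<\delta.
\]
By \eqref{eq base}, $Q$ is torsion.
Thus $P_0\in\Gd$, and so $P\in\Gd$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amoroso} F.~Amoroso, \emph{On a conjecture of G.~R\'emond}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{15} (2016), 599--608.

\bibitem{AD} F.~Amoroso and R.~Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

\bibitem{Baker} M.~Baker, \emph{Lower bounds for the canonical height on elliptic curves over abelian extensions}, Int. Math. Res. Not. 2003, no.~29, 1571--1589.

\bibitem{BP} M.~Baker and C.~Petsche, \emph{Global discrepancy and small points on elliptic curves}, Int. Math. Res. Not. 2005, no.~61, 3791--3834.

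\bibitem{CL} A.~Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. \textbf{595} (2006), 215--235.

\bibitem{CDPT} A.~Conti, I.~Del Corso, A.~Plessis and L.~Terracini, \emph{Small points in radical extensions of number fields}, arXiv:2607.29208.

\bibitem{Habegger} P.~Habegger, \emph{Small height and infinite nonabelian extensions}, Duke Math. J. \textbf{162} (2013), 2027--2076.

\bibitem{HS} M.~Hindry and J.~H.~Silverman, \emph{On Lehmer's conjecture for elliptic curves}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math. \textbf{91}, Birkh\"auser, 1990, 103--116.

\bibitem{Lang} S.~Lang, \emph{Elliptic curves: Diophantine analysis}, Grundlehren Math. Wiss. \textbf{231}, Springer, 1978.

\bibitem{Plessis} A.~Plessis, \emph{Location of small points on an elliptic curve by an equidistribution argument}, arXiv:1912.00693.

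\bibitem{Pottmeyer} L.~Pottmeyer, \emph{Fields generated by finite rank subgroups of $\overline{\Q}^*$}, Int. J. Number Theory \textbf{17} (2021); arXiv:1910.11636.

\bibitem{Remond} G.~R\'emond, \emph{G\'en\'eralisations du probl\`eme de Lehmer et applications \`a la conjecture de Zilber--Pink}, Panor. Synth\`eses \textbf{52} (2017), 243--284.

\bibitem{Serre} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{Silverman} J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Grad. Texts in Math. \textbf{151}, Springer, 1994.

\end{thebibliography}

\end{document}
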